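\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\supp}{supp}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[SDEs driven by singular multiplicative L\'evy noises]
{Gradient Estimates and Ergodicity for SDEs Driven by Singular Multiplicative L\'evy Noises: a Logarithmic Threshold}
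\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SDEs with smooth elliptic coefficients driven by multiplicative pure jump L\'evy noises. The L\'evy measure may be purely atomic or fractal, and so weak that every transition probability is singular. Suppose that the jumps of size at most $r$ contain a part with covariance of order $r^2(\log 1/r)^{-\beta}$. For $\beta<1$ we prove an asymptotic gradient estimate which is uniform in time, convergence to equilibrium at rate $\exp(-ct^{1-\beta})$ under the usual recurrence and irreducibility conditions, and absolute continuity of invariant measures when the jump maps have invertible derivatives. We use no smoothing by the drift and no information on Lyapunov exponents. The exponent $1-\beta$ is optimal, and all three conclusions can fail for $\beta>1$. The couplings in the proof come from a contraction inequality for mutual information which is uniform over all linear distortions of the noise.
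\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Let $Z$ be a L\'evy process on $\R^m$ with no Gaussian part and with L\'evy measure $\nu$. This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,\qquad X_0=x\in\R^d,
\end{equation}
where $m\ge d$, $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$. The main case is $m=d$. In general we identify $\R^d$ with the span of the first $d$ coordinate vectors of $\R^m$, and write $\sigma_0$ for the first $d$ columns of $\sigma$. The following assumptions are always in force.
\begin{itemize}
\item $b$ and $\sigma$ are $C^2$, with bounded first and second derivatives.
\item There is $\Lambda\ge1$ with $\|\sigma_0(x)\|\vee\|\sigma_0(x)^{-1}\|\le\Lambda$ for all $x$.
\item $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$ for some $p\in(0,1]$.
\end{itemize}
Then \eqref{sde} has a unique strong solution $X^x$, and the semigroup $P_tf(x)=\Ee f(X^x_t)$ preserves $C_b(\R^d)$.

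For an elliptic diffusion, recurrence and irreducibility imply ergodicity because the semigroup is smoothing. A jump noise need not smooth at all. Our goal is to find how much noise is needed for the same conclusion.

Liang and Wang \cite{LW} constructed a Markov coupling for \eqref{sde} and deduced gradient estimates and exponential ergodicity. Their work followed that of Majka \cite{Ma} and of Luo and Wang \cite{LuW} on additive noises, and was developed in \cite{LSW,LMW}. These couplings make the two marginals jump to the same point. They therefore need an overlap between $\nu$ and its translates or affine images. Such an overlap is supplied by an absolutely continuous component, whereas a singular measure is singular with respect to almost all of its translates.

Two other methods apply to singular L\'evy measures. The first derives ergodicity from regularity of the transition probabilities, as in \cite{XZ}. Picard \cite{Pi} obtained smooth densities when the covariance of the jumps of size at most $r$ is of order $r^{2-\alpha}$ with $\alpha>0$. Even for a real L\'evy process, Kallenberg's criterion \cite{Ka} asks for much more than $r^2\log(1/r)$. The second method, due to Kulik \cite{Ku}, perturbs the jump times and gives exponential ergodicity in total variation for very general L\'evy measures. It requires that the jumps fail to commute with the flow of the drift, and gives nothing when the drift vanishes. Both methods end with a local Doeblin condition. For random diffeomorphisms with no such condition, uniqueness of stationary measures is studied by measure rigidity, under expansion, hyperbolicity or volume assumptions; see \cite{BRH,BZ}.

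\medskip

We will assume one of the following conditions on $\nu$, where $\beta\ge0$.
\begin{itemize}
\item[$(\mathrm A_\beta)$] There is $\delta_0>0$ such that, for every small $r>0$, some measure $\nu_r\le\nu$ carried by $\{z\in\R^d:|z|\le r\}$ satisfies
$$\frac{\delta_0r^2}{(\log 1/r)^{\beta}}\le\int\<z,e\>^2\,\nu_r(dz)\le\frac{r^2}{(\log 1/r)^{\beta}},\qquad e\in\R^d,\ |e|=1.$$
\item[(B)] There is a finite measure $\nu_0\le\nu$ carried by $\R^d$ such that
$$\nu_0\Big\{z:\liminf_{r\to0}r^{-2}\lambda(z,r)>0\Big\}>0.$$
Here $\lambda(z,r)$ is the least eigenvalue of the covariance matrix of $\nu_0$ conditioned on the closed ball $B(z,r)$.
\end{itemize}
Both are lower bounds: they survive the addition of any measure to $\nu$. Suppose $m=d$. If $d=1$, or $Z$ has independent coordinates, or $Z$ is rotationally invariant, then $(\mathrm A_\beta)$ just says that
$$\inf_{|e|=1}\int_{\{|z|\le r\}}\<z,e\>^2\,\nu(dz)\ge c\,r^2(\log1/r)^{-\beta}\quad\text{for small }r.$$
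Every non-degenerate stable process satisfies $(\mathrm A_0)$, whatever its spectral measure. The atomic measure $\sum_{i\le d}\sum_{n\ge1}n^{-\beta}\delta_{3^{-n}e_i}$ satisfies $(\mathrm A_\beta)$. Condition (B) allows finite jump activity. It holds if $\nu$ has a nonzero absolutely continuous component, and so covers the noises in Theorems 1.1 and 1.2 of \cite{LW}. It also holds if $\nu$ dominates an Ahlfors regular measure of dimension larger than $d-1$, such as the Cantor measure when $d=1$.

\emph{Whenever $(\mathrm B)$ is the assumption used, we put $\beta=0$.}

\begin{theorem}\label{T1}
Assume $(\mathrm A_\beta)$ with $\beta\in[0,1)$, or $(\mathrm B)$. For every $K>0$ there are $c,C>0$ such that, for all bounded Lipschitz $f$, all $t\ge0$ and all $0<|x-y|\le1$,
$$|P_tf(x)-P_tf(y)|\le C\|f\|_\infty\exp\Big(-c\Big(\log\frac1{|x-y|}\Big)^{1-\beta}\Big)+e^{-Kt}|x-y|^{1/2}\|f\|_{\rm Lip}.$$
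\end{theorem}

No dissipativity is assumed, and the jump maps $x\mapsto x+\sigma(x)z$ may have critical points. For $\beta=0$ the first term is a H\"older modulus. The estimate is of the asymptotic strong Feller type introduced by Hairer and Mattingly \cite{HM}. It shows that $\{P_tf\}_{t\ge0}$ is equicontinuous, so by the ergodic theorem distinct ergodic invariant measures have disjoint supports.

We turn to ergodicity. We say that \eqref{sde} descends to $\T^d=\R^d/\mathbb Z^d$ if $X^{x+k}_t-X^x_t\in\mathbb Z^d$ almost surely for all $k\in\mathbb Z^d$. This is the case for periodic coefficients. The state space $E$ will be $\R^d$, or $\T^d$ if the equation descends. Let $W$ be the Wasserstein distance on $E$ for the cost $1\wedge|x-y|$. We use two standard conditions.
\begin{itemize}
\item[(L)] There are $\lambda>0$, $C_0\ge1$ and a continuous $V:E\to[1,\infty)$ with compact sublevel sets such that $P_tV\le C_0e^{-\lambda t}V+C_0$ for all $t\ge0$.
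\item[(I)] For each compact $\mathcal K\subset E$ and each $r>0$ there is $T>0$ such that
$$\inf_{x,y\in\mathcal K}(\delta_xP_T\otimes\delta_yP_T)\{(x',y'):|x'-y'|<r\}>0.$$
\end{itemize}

\begin{theorem}\label{T2}
Assume $(\mathrm A_\beta)$ with $\beta\in[0,1)$, or $(\mathrm B)$. If $(\mathrm L)$ and $(\mathrm I)$ hold, there is a unique invariant probability measure $\mu$, and for some $c,C>0$,
$$W(\delta_xP_t,\mu)\le CV(x)^{1/2}\exp(-ct^{1-\beta}),\qquad x\in E,\ t\ge0.$$
\end{theorem}

Condition (I) is clearly necessary for this conclusion. For symmetric noises it is automatic under $(\mathrm A_\beta)$.

\begin{corollary}\label{C3}
Let $m=d$, and let $\nu$ be symmetric and satisfy $(\mathrm A_\beta)$ with $\beta\in[0,1)$. The conclusion of Theorem \ref{T2} holds
\begin{itemize}
\item[(1)] on $\T^d$, with $V=1$, whenever $b$ and $\sigma$ are periodic (in particular when $b=0$ and $\sigma$ is periodic);
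\item[(2)] on $\R^d$, with $V(x)=(1+|x|^2)^{p/2}$, whenever $\<b(x),x\>\le K_1-K_2|x|^2$ for some $K_1,K_2>0$.
\end{itemize}
\end{corollary}

The equilibrium is more regular than the transition probabilities. Write $\sigma^i$ for the $i$th column of $\sigma$.

\begin{theorem}\label{T4}
Assume $(\mathrm A_\beta)$ with $\beta\in[0,1)$, or $(\mathrm B)$. Suppose that
\begin{equation}\label{inv}
\sup_{x\in\R^d,\ z\in\supp\nu}\Big\|\Big(\Id+\sum_{i=1}^mz_i\nabla\sigma^i(x)\Big)^{-1}\Big\|<\infty.
\end{equation}
Then every invariant probability measure on $E$ is absolutely continuous.
\end{theorem}

One family of equations shows that these results are sharp. Let $Z'$ be the symmetric pure jump process with L\'evy measure $\sum_{n\ge1}n^{-\beta}(\delta_{3^{-n}}+\delta_{-3^{-n}})$, let $(N_t)$ be an independent Poisson process of rate one, and consider
\begin{equation}\label{ex}
dX_t=dZ'_t+2X_{t-}\,dN_t.
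\end{equation}

\begin{theorem}\label{T5}
For every $\beta\ge0$, equation \eqref{ex} descends to $\T$ and satisfies $(\mathrm A_\beta)$, $(\mathrm L)$, $(\mathrm I)$ and \eqref{inv}. Lebesgue measure is invariant, and every $\delta_xP_t$ is singular.
\begin{itemize}
\item[(1)] If $\beta<1$, then $W(\delta_0P_t,{\rm Leb})\ge c\exp(-Ct^{1-\beta})$ for all $t$. Moreover, for $f(x)=\cos2\pi x$ and a sequence of $r$ tending to zero,
$$\sup_{t\ge0}|P_tf(0)-P_tf(r)|\ge\exp\big(-C(\log1/r)^{1-\beta}\big).$$
\item[(2)] If $\beta>1$, then $\{P_tf\}_{t\ge0}$ is not equicontinuous for this $f$. There is a second invariant probability measure, and it is not absolutely continuous.
\end{itemize}
\end{theorem}

Thus, on the scale of powers of the logarithm, the critical covariance is $r^2/\log(1/r)$. This lies two logarithms below Kallenberg's condition, and it is exactly where the jump activity in \eqref{ex} becomes finite. The singularity of $\delta_xP_t$ shows that $W$ cannot be replaced by total variation in Theorem \ref{T2}, and that the term with $\|f\|_{\rm Lip}$ cannot be dropped in Theorem \ref{T1}.

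We do not settle the endpoint $\beta=1$. The example has $m>d$ and jumps by the endomorphism $x\mapsto3x$; we do not know whether uniqueness can fail for $\beta>1$ in the narrower setting of Corollary \ref{C3}. We also assume more smoothness of the coefficients than \cite{LW}, where a much stronger noise allows a H\"older drift.

The proof couples the laws of two solutions over long blocks of time. For starting points at distance $e^{-\ell}$, a block has length of order $\ell$. We condition on everything except a very small part of the noise, which makes the equation essentially linear. We then measure, by mutual information, how well a Gaussian perturbation of the starting point can be detected at the end of the block. Each unit of time removes a fraction of order $\ell^{-\beta}$ of this information. The main difficulty is that the flow distorts the noise by arbitrary, possibly singular, matrices. Lemma \ref{key} holds uniformly over all of them, which is why no Lyapunov exponents appear.

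Several ideas come from fractal geometry. That convolution increases entropy, or flattens a measure, when one factor is spread out at all scales is the theme of \cite{Ho,Va,RS,Kh}. Decompositions into two-point laws are used in \cite{AGKW,Va}. Gaussian entropy and Fisher information at a given scale, and the linearization of a random product after conditioning, appear in the work of Kittle \cite{Ki1,Ki2} and Kittle and Kogler \cite{KK}. The use of the Lyapunov function in Subsection \ref{S42} follows \cite{HMS}.

\medskip

Section \ref{S2} proves the entropy inequality and applies it to linear recursions. Section \ref{S3} linearizes \eqref{sde} and formulates an abstract condition on the noise. Section \ref{S4} derives regularity and ergodicity from that condition. In Section \ref{S5} we verify the condition, prove the theorems and treat \eqref{ex}.

\section{Entropy inequality and coupling for linear systems}\label{S2}

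The letters $G,G_0,G_1,\dots$ denote standard Gaussian vectors in $\R^d$, independent of each other and of everything else. We write $\TV$ for the total variation distance between laws, normalized to be at most one.

\subsection{Diffuse random vectors}
The next notion replaces the overlap of a law with its translates.

\begin{definition}
Let $\delta,\kappa\in(0,1]$. A random vector $\xi$ in $\R^d$ is \emph{$(\delta,\kappa)$-diffuse at scale $\rho$} if it has the law of $\zeta+\varepsilon U$, where $\varepsilon$ is a fair sign independent of $(\zeta,U)$ and
\begin{equation}\label{diff}
\Ee\,UU^*\ge\delta\kappa\rho^2\,\Id,\qquad\Ee|U|^2\le\kappa\rho^2,\qquad\Ee|U|^4\le\kappa\rho^4.
\end{equation}
It is \emph{$(\delta,\kappa)$-diffuse below $\rho_0$} if this holds at every scale $\rho\in(0,\rho_0]$.
\end{definition}

We will use the following elementary facts.
\begin{itemize}
\item If $(\xi,\xi')$ is exchangeable, then $\xi$ has the law of $\zeta+\varepsilon U$ with $\zeta=(\xi+\xi')/2$ and $U=(\xi-\xi')/2$.
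\item Adding an independent vector preserves diffuseness.
\item Both $\delta$ and $\kappa$ may be decreased. To pass from $\kappa$ to $\kappa'$, absorb $\varepsilon U$ into $\zeta$ with probability $1-\kappa'/\kappa$.
\item $\rho_0G$ is $(1/(3d),1)$-diffuse below $\rho_0$. Take for $U$ an independent Gaussian summand with covariance $\rho^2\Id/(3d)$.
\end{itemize}

\subsection{The entropy inequality}
Call $Y$ \emph{regular} if $Y=Y'+aG_0$ with $a>0$ and $\Ee|Y'|^2<\infty$. For regular $Y$ and any $d\times d$ matrix $A$, put
$$\Phi_Y(A)=H(Y+AG)-H(Y)=I(G;Y+AG),$$
where $H$ is differential entropy and $I$ is mutual information. Adding an independent vector increases entropy, so $\Phi_Y(A)$ is an increasing function of $AA^*$. If $(\xi,\Theta)$ is independent of $(Y,G)$, the chain rule gives
\begin{equation}\label{cond}
\Phi_{Y+\xi}(A)\le I(G;Y+\xi+AG\mid\Theta).
\end{equation}
In particular $\Phi_{Y+\xi}\le\Phi_Y$. For diffuse $\xi$ there is a definite gain. Set
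$$L=\frac{24}\delta,\qquad c_0=\frac{\delta^2}{12d\log L}.$$

\begin{lemma}\label{key}
Let $Y$ be regular. Let $\xi$ be square integrable, independent of $Y$, and $(\delta,\kappa)$-diffuse below $r$. Then for every $d\times d$ matrix $A$,
$$\Phi_{Y+A\xi}(rA)\le(1-c_0\kappa)\,\Phi_Y(\sqrt L\,rA).$$
\end{lemma}

\begin{proof}
Replacing $(A,\xi)$ by $(rA,\xi/r)$, we may take $r=1$. Let $Y_t=Y+\sqrt tAG$, with density $p_t=u_t^2$, and put
$$F(t)=\Phi_Y(\sqrt tA),\qquad\widetilde F(t)=\Phi_{Y+A\xi}(\sqrt tA).$$
We must show that $\widetilde F(1)\le(1-c_0\kappa)F(L)$.

(1) Let $\partial_i$ be the derivative along the $i$th column of $A$, so that $\partial_tp_t=\frac12\sum_i\partial_i^2p_t$. Define
$$\cI_1(t)=\sum_i\int p_t(\partial_i\log p_t)^2,\qquad\cI_2(t)=\sum_{i,j}\int p_t(\partial_i\partial_j\log p_t)^2.$$
Since $Y$ is regular, each derivative of $p_t$ divided by $p_t$ is a conditional expectation of a polynomial in $G_0$. It therefore has all moments under $p_t$, which justifies the integrations by parts below. The classical heat flow identities (see \cite{Vi1}; the computation is the same for any constant directions) are $F'=\cI_1/2$ and $\cI_1'=-\cI_2$. So $F$ is increasing and concave, $\widetilde F(t)\le F(t)=O(t)$, and
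\begin{equation}\label{ints}
\int_0^s\cI_1(t)\,dt=2F(s),\qquad\int_0^1t\,\cI_2(t)\,dt=2F(1)-\cI_1(1)\le2F(1).
\end{equation}

Write $u=u_t$, and let primes denote $\partial_i$. Since $\int u''u'^2/u=\frac13\int u'^4/u^2$,
$$\int p_t(\partial_i^2\log p_t)^2=4\int\Big(u''-\frac{u'^2}u\Big)^2=4\int u''^2+\frac43\int\frac{u'^4}{u^2}\ge4\int u''^2.$$
With the unitary Fourier transform, and $|v|^4\le d\sum_iv_i^4$, we obtain
\begin{equation}\label{four}
\int|A^*\omega|^2|\hat u_t(\omega)|^2\,d\omega=\frac{\cI_1(t)}4,\qquad\int|A^*\omega|^4|\hat u_t(\omega)|^2\,d\omega\le\frac d4\,\cI_2(t).
\end{equation}

(2) For $w\in\R^d$ and a fair sign $\varepsilon$, let $h_t(w)=H(Y_t+\varepsilon Aw)-H(Y_t)$. Put $p_\pm=p_t(\cdot\pm Aw)$ and $s=(p_+-p_-)/(p_++p_-)$. Then
$$h_t(w)=\frac14\int(p_++p_-)\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].$$
The bracket lies between $s^2$ and $2s^2$. Also $(\sqrt{p_+}-\sqrt{p_-})^2$ lies between $(p_++p_-)s^2/2$ and $(p_++p_-)s^2$. By Plancherel's theorem,
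$$\int\sin^2\<A^*\omega,w\>\,|\hat u_t|^2\,d\omega\le h_t(w)\le4\int\sin^2\<A^*\omega,w\>\,|\hat u_t|^2\,d\omega.$$
Now use $x^2-x^4/3\le\sin^2x\le x^2$ and \eqref{four}. If $U$ satisfies \eqref{diff}, then
\begin{equation}\label{hb}
\kappa\rho^2\Big(\frac\delta4\,\cI_1(t)-\frac{d\rho^2}{12}\,\cI_2(t)\Big)\le\Ee\,h_t(U)\le\kappa\rho^2\,\cI_1(t).
\end{equation}

(3) Fix $t\in(0,1]$, and decompose $\xi$ at the scale $\rho$ given by $\rho^2=\delta t/d$. Applying \eqref{cond} with $\Theta=(\zeta,U)$, and then \eqref{hb}, we get
\begin{align*}
\widetilde F(Lt)-\widetilde F(t)&=\Phi_{Y_t+A\xi}\big(\sqrt{(L-1)t}\,A\big)\\
&\le F(Lt)-F(t)+\Ee\,h_{Lt}(U)-\Ee\,h_t(U)\\
&\le F(Lt)-F(t)+\frac{\kappa\delta t}d\Big(\cI_1(Lt)-\frac\delta4\,\cI_1(t)+\frac\delta{12}\,t\,\cI_2(t)\Big).
\end{align*}
Integrate over $(0,1)$ against $dt/t$. Put $\theta=\kappa\delta^2/(6d)\le1$. By \eqref{ints} and $2/L=\delta/12$,
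\begin{equation}\label{avg}
\int_1^L\widetilde F(s)\,\frac{ds}s\le\int_1^LF(s)\,\frac{ds}s+\theta\Big(\frac{F(L)}2-2F(1)\Big).
\end{equation}
We have $F(s)\le F(L)$ on $[1,L]$, and $F(s)\le sF(1)$ on $[1,e]$ by concavity. Hence
$$\int_1^LF(s)\,\frac{ds}s\le F(L)\log L-\big(F(L)-2F(1)\big)^+\le F(L)\log L-\theta\big(F(L)-2F(1)\big).$$
The left side of \eqref{avg} is at least $\widetilde F(1)\log L$. Therefore $\widetilde F(1)\log L\le(\log L-\theta/2)F(L)$, which is the claim.
\end{proof}

\subsection{Linear recursions}
Consider $x_n=M_nx_{n-1}+\xi_n$ for $1\le n\le N$, with arbitrary deterministic matrices $M_n$. Put $A_n=M_N\cdots M_{n+1}$ and $A_N=\Id$, so that $x_N=A_0x_0+\sum_nA_n\xi_n$.

\begin{proposition}\label{lin}
Let $\xi_1,\dots,\xi_N$ be independent and square integrable, and suppose that at least $k$ of them are $(\delta,\kappa)$-diffuse below $\rho_0\le1$. Let $a,r>0$ satisfy
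\begin{equation}\label{room}
r\,L^{(N+1)/2}\prod_{n=1}^N(1\vee\|M_n\|)\le\rho_0,
\end{equation}
and put $S=aG_0+\sum_{n=1}^NA_n\xi_n$. Then for $|u|\le r$,
$$\TV(S+A_0u,S)\le3e^{-c_0\kappa k/2}\Big(\frac d2\log(1+a^{-2})\Big)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $r_0=r$ and $r_n=\sqrt L(1\vee\|M_n\|)r_{n-1}$. Put $B_n=r_nA_n$ for $0\le n\le N$, and $B_{N+1}=\sqrt L\,r_N\Id$. Since $A_{n-1}=A_nM_n$, we have $LB_nB_n^*\le B_{n+1}B_{n+1}^*$. By \eqref{room}, $r_n\le\rho_0$ and $\|B_{N+1}\|\le1$.

Let $S_n=aG_0+\sum_{j>n}A_j\xi_j$, so that $S_{n-1}=S_n+A_n\xi_n$. If $\xi_n$ is diffuse, Lemma \ref{key} gives
$$\Phi_{S_{n-1}}(B_n)\le(1-c_0\kappa)\,\Phi_{S_n}(B_{n+1}).$$
Otherwise the same holds with the factor $1$. Hence
$$\Phi_S(B_0)\le\Phi_{S_0}(B_1)\le e^{-c_0\kappa k}\,\Phi_{aG_0}(\Id)=e^{-c_0\kappa k}\,\frac d2\log(1+a^{-2}).$$

Let $\Delta(g)=\TV(S+B_0g,S+B_0G)$ for $g\in\R^d$. By Pinsker's inequality, $\Ee\Delta(G)\le(\Phi_S(B_0)/2)^{1/2}$. With $v=u/r$, translation invariance gives
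$$\TV(S+A_0u,S)\le\Delta(g+v)+\Delta(g)\quad\text{for all }g.$$
Integrate against the minimum of the standard Gaussian densities at $g$ and at $g+v$. Since $|v|\le1$, this minimum has mass at least $0.6$. Thus $\TV(S+A_0u,S)\le3\Phi_S(B_0)^{1/2}$.
\end{proof}

\section{Preliminary estimates on the linearized equation}\label{S3}

Fix $\varrho\ge1$, and call a jump \emph{large} if $|z|>\varrho$. With $\Pi$ the Poisson random measure of $Z$, write
$$Z_t=\gamma_0t+\int_0^t\!\!\int_{\{|z|\le\varrho\}}z\,\widetilde\Pi(ds,dz)+\int_0^t\!\!\int_{\{|z|>\varrho\}}z\,\Pi(ds,dz).$$
Let $\nu'\le\nu$ be carried by $\{z\in\R^d:|z|\le\varrho\}$. We realize $\Pi=\Pi'+\Pi''$ with independent summands of intensities $\nu'$ and $\nu-\nu'$, and let $(\cF_t)$ be their joint filtration. A \emph{splitting} consists of $\nu'$, a map $\pi$ and a $\sigma$-algebra $\cG$, of one of two types.
\begin{itemize}
\item[(i)] $\pi=0$, and $\cG$ is generated by $\Pi''$.
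\item[(ii)] $\nu'$ is finite and carried by finitely many disjoint cubes, and $\pi(z)$ is the barycentre of $\nu'$ on the cube containing $z$. The $\sigma$-algebra $\cG$ is generated by $\Pi''$ and by the times and the cubes of the atoms of $\Pi'$.
\end{itemize}
The splitting has \emph{size} $R\in(0,1]$ if
$$|z-\pi(z)|\le R\quad\nu'\text{-a.e.},\qquad\int|z-\pi(z)|^2\,\nu'(dz)\le2dR^2.$$
Put
$$\eta_t=\int_0^t\!\!\int(z-\pi(z))\,\widetilde\Pi'(ds,dz),\qquad\bar Z=Z-\eta.$$
Then $\bar Z$ is a $\cG$-measurable L\'evy process with the same drift $\gamma_0$ and the same large jumps as $Z$. By Jensen's inequality, the second moment of its other jumps is at most $\int_{\{|z|\le\varrho\}}|z|^2\,\nu(dz)$. Given $\cG$, the process $\eta$ has independent increments.

Fix $x$, and let $\bar X$ solve \eqref{sde} with $\bar Z$ in place of $Z$. Define the matrix process
$$d\mathcal A_t=\nabla b(\bar X_t)\,dt+\sum_{i=1}^m\nabla\sigma^i(\bar X_{t-})\,d\bar Z^i_t,$$
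and let $J_{s,t}$ solve $dJ_{s,t}=d\mathcal A_t\,J_{s,t-}$ with $J_{s,s}=\Id$. These processes are $\cG$-measurable. The linearization of $X^y-\bar X$ is the solution of
\begin{equation}\label{Xi}
d\Xi_t=d\mathcal A_t\,\Xi_{t-}+\sigma_0(\bar X_{t-})\,d\eta_t,\qquad\Xi_0=y-x.
\end{equation}
Let $M_n=J_{n-1,n}$. Let $\xi_n$ be the value at time $n$ of the solution of \eqref{Xi} started from $0$ at time $n-1$. In the notation of Proposition \ref{lin},
\begin{equation}\label{rec}
\Xi_N=A_0(y-x)+\sum_{n=1}^NA_n\xi_n.
\end{equation}
The vector $\xi_n$ is determined by $\cG$ and the increments of $\eta$ on $[n-1,n]$. So the $\xi_n$ are independent given $\cG$. They are conditionally square integrable, by the estimates in the next proof.

\begin{lemma}\label{est}
There is $C_1\ge1$, depending only on $b$, $\sigma$, $\varrho$ and the law of $Z$, such that for every splitting of size $R$ and every integer $N\ge1$, each of the following holds with probability at least $1-2e^{-N}$.
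\begin{itemize}
\item[(a)] $|X^y_N-\bar X_N-\Xi_N|\le e^{C_1N}R^2$, for any given $y$ with $|y-x|\le R$.
\item[(b)] $\prod_{n\le N}(1\vee\|M_n\|)\le e^{C_1N}$.
\item[(c)] $|X_t^y-X_t^x|\le e^{C_1N}|x-y|$, for any given $y$ and $t\le N$.
\item[(d)] $\|A_0^{-1}\|\le e^{C_1N}$, provided that \eqref{inv} holds and $R\le1/C_1$.
\end{itemize}
Moreover, for every finite stopping time $s$ and every $\tau\le1$,
\begin{equation}\label{short}
\Pp\Big(\sup_{t\le\tau}\|J_{s,s+t}-\Id\|>1/2\,\Big|\,\cF_s\Big)\le C_1\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_t=e^t\prod(1+|z|)$, where the product is over the large jumps $z$ up to time $t$. The moment assumption gives $\Ee\Gamma_N^p\le e^{CN}$. So for some $C'$,
\begin{equation}\label{Gam}
\Pp(\Gamma_N>e^{C'N})\le e^{-N}.
\end{equation}
Write $\Ee'$ for the expectation given the large jumps, which are independent of the remaining noise.

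Put $\Delta=X^y-\bar X$ and $\Theta=\Delta-\Xi$. By Taylor's formula and the boundedness of $\sigma_0$,
\begin{align*}
d\Delta&=O(|\Delta|)\,dt+O(|\Delta_-|)\,d\bar Z+O(1)\,d\eta,\\
d\Theta&=O(|\Theta|+|\Delta|^2)\,dt+O(|\Theta_-|+|\Delta_-|^2)\,d\bar Z+O(|\Delta_-|)\,d\eta.
\end{align*}
Also $\int|z-\pi(z)|^q\,\nu'(dz)\le2dR^q$ for $q=2,4$. Let $Q=R^4+|\Delta|^4+|\Theta|^2$. By It\^o's formula, between large jumps $Q$ has drift at most $CQ$. At a large jump $z$ it is multiplied by at most $(1+|z|)^C$. Localization and Gronwall's inequality give $\Ee'Q_N\le\Gamma_N^CQ_0\le2\Gamma_N^CR^4$. With \eqref{Gam} and Markov's inequality this proves (a).

The same argument gives
$$\Ee'\big[(1\vee\|M_n\|)^2\mid\cF_{n-1}\big]\le(\Gamma_n/\Gamma_{n-1})^C,\qquad\Ee'|X^y_t-X^x_t|^2\le\Gamma_N^C|x-y|^2.$$
These yield (b), by successive conditioning, and (c).

For (d), note that every jump $z$ of $\bar Z$ lies within $R$ of $\supp\nu$. It multiplies $J$ by $\Id+D$, where $D=\sum_iz_i\nabla\sigma^i(\bar X_{t-})$. For small $R$, \eqref{inv} shows that $(\Id+D)^{-1}$ is uniformly bounded, and hence equals $\Id-D+O(|z|^2)$. So $J_{0,t}$ is invertible, and It\^o's formula gives $\Ee\|J_{0,N}^{-1}\|^2\le e^{CN}$. This proves (d).

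Finally, a large jump occurs in $(s,s+\tau]$ with probability at most $C\tau$. For the equation without large jumps, Doob's inequality gives $\Ee[\sup_{t\le\tau}\|J_{s,s+t}-\Id\|^2\mid\cF_s]\le C\tau$. This proves \eqref{short}.
\end{proof}

The property of the noise used in the next section is the following.
\begin{itemize}
\item[$(\mathrm D_\beta)$] There are $\varrho\ge1$ and $\delta\in(0,1/(3d)]$ such that for each $R\le\delta$ some splitting of size $R$ has the following property. For all $x$ and $n$ there is an event $\cE_n\in\cG\cap\cF_n$ with $\Pp(\cE_n\mid\cF_{n-1})\ge\delta$, on which the law of $\xi_n$ given $\cG$ is $(\delta,\kappa)$-diffuse at all scales in $[R^3,\delta R]$, where $\kappa=\delta(\log1/R)^{-\beta}$.
\end{itemize}

\section{Regularity and ergodicity via coupling}\label{S4}

In this section we assume $(\mathrm D_\beta)$ with $\beta\in[0,1)$. The estimates of Subsection \ref{S41} are proved on $\R^d$, uniformly in the starting points. They pass to $\T^d$ by lifting and projecting.

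\subsection{Regularity via coupling}\label{S41}

\begin{proposition}\label{block}
There are $\epsilon_0\in(0,1/30]$ and $c,C>0$ such that the following holds for all large $\ell$ and all integers $1\le N\le\epsilon_0\ell$. Put
$$r=e^{-\ell},\qquad a=r^{1.3},\qquad\mathcal R=C\ell^{1/2}\exp(-cN\ell^{-\beta}).$$
\begin{itemize}
\item[(1)] If $|x-y|\le r$, then $\TV(X^x_N+aG_0,X_N^y+aG_0)\le\mathcal R$.
\item[(2)] If \eqref{inv} holds and $|w|\le r^{1.1}$, then $\TV(X^x_N+aG_0+w,X_N^x+aG_0)\le\mathcal R$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\epsilon_0\le1/30$ with $(C_1+\log L)\epsilon_0\le0.05$. Take the splitting of size $R=r^{0.9}$ from $(\mathrm D_\beta)$, and set
$$S=aG_0+\sum_{n=1}^NA_n(\xi_n+R^3G_n).$$
Both $X^y_N+aG_0$ and $\bar X_N+A_0(y-x)+S$ are sums of $aG_0$ and a vector independent of $G_0$. We have $\sum_n|G_n|\le1/R$ except with probability $N\sqrt dR$. So by \eqref{rec} and Lemma \ref{est}(a),(b), the two sums differ by at most $2e^{C_1N}R^2\le2r^{1.7}$, except with probability $Ce^{-N}$. Since $\TV(aG_0+v,aG_0)\le|v|/a$ and $r^{0.4}\le e^{-N}$,
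\begin{equation}\label{appr}
\TV\big(X^y_N+aG_0,\ \bar X_N+A_0(y-x)+S\big)\le Ce^{-N}.
\end{equation}
This holds in particular for $y=x$.

Let $\Omega\in\cG$ be the event that Lemma \ref{est}(b) holds and at least $\delta N/2$ of $\cE_1,\dots,\cE_N$ occur. By the Azuma--Hoeffding inequality, $\Pp(\Omega^c)\le2e^{-N}+e^{-\delta^2N/2}$. On $\cE_n$, the conditional law of $\xi_n+R^3G_n$ is $(\delta,\kappa)$-diffuse below $\delta R$, because the Gaussian summand covers the scales below $R^3$. Here $\kappa\ge\delta\ell^{-\beta}$. On $\Omega$, the left side of \eqref{room} is at most $r^{0.95}\le\delta R$. Applying Proposition \ref{lin} conditionally on $\cG$, we obtain
$$\TV(\bar X_N+A_0u+S,\ \bar X_N+S)\le C\ell^{1/2}\exp(-cN\ell^{-\beta})$$
for every $\cG$-measurable $u$ with $|u|\le r$.

With \eqref{appr}, the choice $u=y-x$ gives (1). For (2), take $u=A_0^{-1}w$ on the event in Lemma \ref{est}(d), and $u=0$ elsewhere.
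\end{proof}

We now chain the blocks. Given $\epsilon\in(0,\epsilon_0]$ and $\ell_0$, put
$$\ell_j=1.1^j\ell_0,\qquad N_j=\lfloor\epsilon\ell_j\rfloor,\qquad t_0=0,\qquad t_{j+1}=t_j+N_j.$$
Then $t_{j+1}\le11\epsilon\ell_j\le\ell_j$. For bounded Lipschitz $f$, write $\cD_t(x,y)=|P_tf(x)-P_tf(y)|$. For $s\le t$ and any coupling $(X,Y)$ of $\delta_xP_s$ and $\delta_yP_s$,
\begin{equation}\label{mk}
\cD_t(x,y)\le\Ee\,\cD_{t-s}(X,Y).
\end{equation}

\begin{proposition}\label{chain}
For each $\epsilon\in(0,\epsilon_0]$ there are $c_1,C>0$ with the following property, where $\omega_j=C\exp(-c_1\ell_j^{1-\beta})$. If $\ell_0$ is large and $|x-y|\le e^{-\ell_0}$, there are couplings $(X_j,Y_j)$ of $\delta_xP_{t_j}$ and $\delta_yP_{t_j}$, and events $\mathcal B_j$ with $\Pp(\mathcal B_j)\le\omega_j$, such that for $t_k\le t<t_{k+1}$,
\begin{equation}\label{ren}
\cD_t(x,y)\le\sum_{j=0}^{k-1}\Ee\big[\cD_{t-t_{j+1}}(X_{j+1},Y_{j+1});\mathcal B_j\big]+\omega_k\|f\|_\infty+e^{-0.9\ell_k}\|f\|_{\rm Lip}.
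\end{equation}
\end{proposition}

\begin{proof}
Suppose that $|x'-y'|\le e^{-\ell_j}$. Take a maximal coupling of the two smoothed laws in Proposition \ref{block}(1), with $\ell=\ell_j$ and $N=N_j$, and remove the Gaussian summands by the gluing lemma. This gives a coupling $(X,Y)$ of $\delta_{x'}P_{N_j}$ and $\delta_{y'}P_{N_j}$ with
$$\Ee\big[1\wedge e^{\ell_{j+1}}|X-Y|\big]\le\mathcal R+2\sqrt d\,e^{-0.2\ell_j}\le\omega_j.$$
Here $\beta<1$ is used to absorb the factor $\ell_j^{1/2}$. For every pair $(x',y')$, choose an optimal coupling for this bounded continuous cost. The choice can be made measurably \cite[Corollary 5.22]{Vi2}.

These kernels define a Markov chain $(X_j,Y_j)$ started from $(x,y)$, with the required marginals. Let $\Omega_j$ be the event that $|X_i-Y_i|\le e^{-\ell_i}$ for all $i\le j$, and let $\mathcal B_j=\Omega_j\setminus\Omega_{j+1}$. Then $\Pp(\mathcal B_j)\le\omega_j$. Applying \eqref{mk} successively on $\Omega_0,\dots,\Omega_{k-1}$ bounds $\cD_t(x,y)$ by the sum in \eqref{ren} plus $\Ee[\cD_{t-t_k}(X_k,Y_k);\Omega_k]$. By Lemma \ref{est}(c), the last term is at most
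$$4e^{-N_k}\|f\|_\infty+e^{C_1N_k-\ell_k}\|f\|_{\rm Lip}.$$
Since $C_1\epsilon\le0.05$, this gives \eqref{ren} after adjusting $c_1$ and $C$.
\end{proof}

\subsection{Ergodicity via coupling}\label{S42}

\begin{theorem}\label{erg}
Assume also $(\mathrm L)$ and $(\mathrm I)$. There are $\alpha,C>0$ such that, whenever $\|f\|_\infty\le1$ and $\|f\|_{\rm Lip}\le1$,
$$\cD_t(x,y)\le C\big(V(x)+V(y)\big)^{1/2}\exp(-\alpha t^{1-\beta}),\qquad x,y\in E,\ t\ge0.$$
\end{theorem}

\begin{proof}
Use Proposition \ref{chain} with $\epsilon=\epsilon_0$. For $\alpha\le c_1/4$ and $\gamma\le1/2$, to be chosen, put
$$\phi(t)=\exp(\alpha t^{1-\beta}),\qquad w(x,y)=1+\gamma\big(V(x)+V(y)\big).$$
Then $\phi(t)\le\phi(s)\phi(t-s)$ for $s\le t$. By (L), every coupling $(X,Y)$ of $\delta_xP_s$ and $\delta_yP_s$ satisfies
\begin{equation}\label{wb}
\Ee\,w(X,Y)\le1+\gamma C_0e^{-\lambda s}\big(V(x)+V(y)\big)+2\gamma C_0\le2C_0\,w(x,y).
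\end{equation}
Fix $t_*<\infty$, and let
$$A=\sup\big\{\phi(t)\cD_t(x,y)\,w(x,y)^{-1/2}:x,y\in E,\ t\le t_*\big\}<\infty.$$
It suffices to prove that $A\le C+\theta A$, with $C$ and $\theta<1$ independent of $t_*$ and $f$. Let $t\le t_*$.

(1) \emph{Close pairs.} Suppose that $|x-y|\le e^{-\ell_0}$. Use \eqref{ren}, the Cauchy--Schwarz inequality, \eqref{wb} and $t_{j+1}\le\ell_j$. This gives
$$\phi(t)\cD_t(x,y)\le A\,w(x,y)^{1/2}\sum_{j\ge0}\phi(\ell_j)(2C_0\omega_j)^{1/2}+\sup_k\phi(\ell_k)\big(\omega_k+e^{-0.9\ell_k}\big).$$
We may assume that $c_1\le1$. So we can fix $\ell_0$, independently of $\alpha$ and $\gamma$, such that
\begin{equation}\label{close}
\phi(t)\cD_t(x,y)\le1+\tfrac14A\,w(x,y)^{1/2}\quad\text{if }|x-y|\le e^{-\ell_0}.
\end{equation}

(2) \emph{Pairs with $V(x)+V(y)\ge8C_0$.} Fix $s$ with $C_0e^{-\lambda s}\le1/4$. By \eqref{wb} and $V\ge1$,
$$\Ee\,w(X,Y)\le1+\tfrac\gamma2\big(V(x)+V(y)\big)\le(1-\gamma/2)\,w(x,y).$$
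Use \eqref{mk} for $t\ge s$, and $\cD_t\le2$ for $t<s$. Then
$$\phi(t)\cD_t(x,y)\le2\phi(s)+\phi(s)(1-\gamma/2)^{1/2}A\,w(x,y)^{1/2}.$$

(3) \emph{Pairs with $V(x)+V(y)<8C_0$.} By (I) there are $T,q>0$ such that, for all these pairs, the independent coupling $(X,Y)$ at time $T$ satisfies $|X-Y|\le e^{-\ell_0}$ with probability at least $q$. Let $\chi=1/4$ on this event and $\chi=1$ elsewhere. Then $\Ee\chi^2\le1-q/2$, and $\Ee\,w(X,Y)\le1+10\gamma C_0^2$ by \eqref{wb}. For $t\ge T$, \eqref{mk} and \eqref{close} give
\begin{align*}
\phi(t)\cD_t(x,y)&\le\phi(T)\big(1+A\,\Ee[\chi\,w(X,Y)^{1/2}]\big)\\
&\le\phi(T)+\phi(T)\big((1-q/2)(1+10\gamma C_0^2)\big)^{1/2}A.
\end{align*}
For $t<T$ the left side is at most $2\phi(T)$.

Choose $\gamma$ with $(1-q/2)(1+10\gamma C_0^2)<1$. Then choose $\alpha$ so small that the coefficients of $A\,w^{1/2}$ in (2) and of $A$ in (3) are less than one. Since $w\ge1$, we get $A\le C+\theta A$.
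\end{proof}

\section{Proofs and examples}\label{S5}

\subsection{Estimates related to L\'evy measures}
In the next two proofs, $\tau=1/(4C_1)$ and $s=n-\tau$. We write $\xi'$ for the value at time $s$ of the solution of \eqref{Xi} started from $0$ at time $n-1$. Constants do not depend on $R$, $x$ or $n$.

\begin{proposition}\label{AD}
Condition $(\mathrm A_\beta)$ implies $(\mathrm D_\beta)$.
\end{proposition}

\begin{proof}
Take $\varrho=1$ and $R$ small. Let $r_i=2^{-i}R$ and $v_i=(\log1/r_i)^{-\beta}$ for $i\ge0$. Let $\nu'$ be the measure with density $\sup_id\nu_{r_i}/d\nu$ with respect to $\nu$. Then $\nu_{r_i}\le\nu'\le\nu$ and $\int|z|^2\,\nu'(dz)\le d\sum_ir_i^2\le2dR^2$. This defines a splitting of type (i) and size $R$.

Let $\cE_n=\{\sup_{s\le t\le n}\|J_{s,t}-\Id\|\le1/2\}$. By \eqref{short}, $\Pp(\cE_n\mid\cF_{n-1})\ge3/4$. The processes $\mathcal A$ and $\eta$ have no common jumps. So variation of constants, applied up to the first time when $\|J_{s,t}-\Id\|>1/2$, gives on $\cE_n$
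$$\xi_n=J_{s,n}\xi'+\int_s^nB_t\,d\eta_t,\qquad B_t=J_{s,n}J_{s,t-}^{-1}\sigma_0(\bar X_{t-}).$$
Condition on $\cG$, which is independent of $\eta$. Then $B_t$ is deterministic, with singular values in $[1/(3\Lambda),3\Lambda]$, and the two terms are independent.

Fix $i$, and separate from $\Pi'$ an independent part of intensity $\nu_{r_i}$. Let $\chi$ be its contribution to the integral. This is an independent summand of $\xi_n$. Let $U=(\chi-\chi')/2$, where $\chi'$ is an independent copy of $\chi$. The moment formulas for compensated Poisson integrals and $(\mathrm A_\beta)$ give
$$\Ee\,UU^*\ge c\,v_ir_i^2\,\Id,\qquad\Ee|U|^2\le Cv_ir_i^2,\qquad\Ee|U|^4\le Cv_ir_i^4,$$
with $C\ge1$. Given $\rho\in[R^3,R]$, choose $i$ with $\rho/(2C)<r_i\le\rho/C$. Then $\xi_n$ is $(c/(4C^2),v_i)$-diffuse at scale $\rho$, and $v_i\ge c'(\log1/R)^{-\beta}$. It remains to take $\delta$ small.
\end{proof}

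\begin{proposition}\label{BD}
Condition $(\mathrm B)$ implies $(\mathrm D_0)$.
\end{proposition}

\begin{proof}
Restricting $\nu_0$ to a large open ball and multiplying it by a constant, we may assume that it has mass at most one and is carried by $\{|z|\le\varrho\}$. There are $\delta_1,\rho_1>0$ and a set $F$ with $m_0:=\nu_0(F)>0$ such that $\lambda(z,\rho)\ge\delta_1\rho^2$ for all $z\in F$ and $\rho\le\rho_1$.

Let $R\le\rho_1$ and $c_d=1/(4d^{3/2})$. Take a grid of cubes of diameter $R$, and let $F'$ be the set of points of $F$ at distance more than $c_dR$ from the faces. By averaging over translations of the grid, we can arrange that $\nu_0(F')\ge m_0/2$. Keep the cubes $Q$ with
$$\nu_0(F'\cap Q)\ge\frac{m_0}4\,\nu_0(Q)>0,$$
and let $\nu'$ be the restriction of $\nu_0$ to their union. Its mass lies in $[m_0/4,1]$. This defines a splitting of type (ii) and size $R$.

Fix one of these cubes $Q$, and let $\rho\le c_dR$. The balls of radius $\rho$ around a maximal $\rho$-separated subset of $F'\cap Q$ lie in $Q$ and cover $F'\cap Q$. They split into a bounded number of families of disjoint balls, so one family has mass at least $c\,\nu_0(Q)$. Draw $z$ from $\nu_0$ conditioned on $Q$. If $z$ lies in a ball of this family, draw $z'$ independently from $\nu_0$ conditioned on that ball. Otherwise put $z'=z$. The pair is exchangeable, and $U=(z-z')/2$ satisfies
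\begin{equation}\label{pair}
|U|\le\rho,\qquad\Ee\,UU^*\ge\tfrac12c\,\delta_1\rho^2\,\Id.
\end{equation}

Let $\cE_n$ be the event that $\Pi'$ has exactly one atom $(T,z)$ with $T\in(s,n]$, and that $\|J_{T,n}-\Id\|\le1/2$. Applying \eqref{short} at the first atom after $s$, we get
$$\Pp(\cE_n\mid\cF_{n-1})\ge(1-e^{-\tau m_0/4})(1-\tau-C_1\tau)\ge c'>0.$$
On $\cE_n$,
$$\xi_n=J_{s,n}\xi'+B(z-\pi(z)),\qquad B=J_{T,n}\sigma_0(\bar X_{T-}).$$
Given $\cG$, the two terms are independent, and $B$ is a fixed matrix with singular values in $[1/(2\Lambda),2\Lambda]$. Use \eqref{pair} with $\rho/(2\Lambda)$ in place of $\rho$. It shows that $\xi_n$ is $(c'',1)$-diffuse at every scale $\rho\le c_dR$.
\end{proof}

\begin{lemma}\label{irr}
Assume $(\mathrm A_\beta)$ for some $\beta\ge0$. If $\supp\nu\cap\R^d$ is symmetric near the origin, then $(\mathrm I)$ holds.
\end{lemma}

\begin{proof}
It suffices to work on $\R^d$. Fix $\mathcal K$ and $r$, and let $O=\{|x|<r/2\}$. Put $\delta'=\frac12(\delta_0/d)^{1/2}$, and fix a small $\rho\le\delta'r/(2\Lambda^3)$. By $(\mathrm A_\beta)$ and symmetry, for each unit vector $e$ there is $z\in\supp\nu\cap\R^d$ with $0<|z|\le\rho$ and $\<z,e\>>\delta'|z|$. By compactness, finitely many $z$ serve all $e$. For $x\notin O$, take $e$ in the direction of $-\sigma_0(x)^*x$. Then
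$$|x+\sigma_0(x)z|^2\le|x|^2-\frac{\delta'r}\Lambda|z|+\Lambda^2\rho|z|\le|x|^2-c.$$
So a finite sequence of jumps $z_1,\dots,z_k\in\supp\nu\setminus\{0\}$ takes any given $x$ into $O$.

Let $0<\rho'<\min_i|z_i|$. For every $T>0$, with positive probability $Z$ has exactly $k$ jumps larger than $\rho'$ in $[0,T]$, and they lie in prescribed small neighbourhoods of $z_1,\dots,z_k$. The displacement of $X$ between these jumps tends to zero in probability as $T\to0$, locally uniformly in the starting point. Hence $x$ has a neighbourhood $O_x$ such that $\inf_{y\in O_x}\delta_yP_T(O)>0$ for all small $T$. A finite cover of $\mathcal K$ gives $T$ with $\inf_{y\in\mathcal K}\delta_yP_T(O)>0$, and (I) follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T4} and Corollary \ref{C3}}
By Propositions \ref{AD} and \ref{BD}, the results of Section \ref{S4} apply.

\begin{proof}[Proof of Theorem \ref{T1}]
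Let $\epsilon=\epsilon_0\wedge(30K)^{-1}$ and $\ell_0=\log(1/|x-y|)$. We may assume that $\ell_0$ is large, since otherwise it suffices to increase $C$. In \eqref{ren}, bound $\cD$ by $2\|f\|_\infty$, and use $\sum_j\omega_j\le C\exp(-c_1\ell_0^{1-\beta})$. For the last term, $t<t_{k+1}\le11\epsilon\ell_k$ gives
$$0.9\,\ell_k\ge\frac{\ell_0}2+\frac{0.4\,t}{11\epsilon}\ge\frac{\ell_0}2+Kt.$$
This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (L) and the Krylov--Bogoliubov argument, there is an invariant probability measure $\mu$ with $\mu(V)\le C_0$. Integrate the estimate of Theorem \ref{erg} against $\mu(dy)$, and use Kantorovich duality. This gives the stated bound. In particular $\delta_xP_t\to\mu$ weakly for every $x$, so $\mu$ is the only invariant probability measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Condition (I) holds by Lemma \ref{irr}, and (L) is trivial on $\T^d$. On $\R^d$, the function $V=(1+|x|^2)^{p/2}$ has bounded first and second derivatives, and $|V(x+y)-V(x)|\le|y|^p$. Since $\sigma=\sigma_0$ is bounded, the part of the generator coming from $Z$ is bounded on $V$. Also $\<b,\nabla V\>\le-\lambda V+C$ for some $\lambda>0$. Now (L) follows from It\^o's formula and localization.
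\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mu$ be invariant, and let $g_a$ be the law of $aG$. Take $\ell_j=1.1^j\ell_0$ with $\ell_0$ large, and put $a_j=e^{-1.3\ell_j}$ and $\mu_j=\mu*g_{a_j}$. Integrate Proposition \ref{block}(2), with $N=\lfloor\epsilon_0\ell_j\rfloor$, against $\mu(dx)$. This gives
$$\TV(\mu_j*\delta_w,\mu_j)\le C\exp(-c\ell_j^{1-\beta}),\qquad|w|\le e^{-1.1\ell_j}.$$
Now $\mu_{j-1}=\mu_j*g_a$ for some $a\le a_{j-1}\le e^{-1.18\ell_j}$. Hence
$$\TV(\mu_{j-1},\mu_j)\le C\exp(-c\ell_j^{1-\beta})+\sqrt d\,e^{-0.08\ell_j}.$$
The right side is summable. So the absolutely continuous measures $\mu_j$ converge in total variation. Their limit is their weak limit $\mu$.
\end{proof}

\subsection{The example: proof of Theorem \ref{T5}}
Equation \eqref{ex} is \eqref{sde} with $d=1$, $m=2$, $b=0$, $Z=(Z',N)$ and $\sigma(x)=(1,2x)$. Its solution is
$$X^x_t=3^{N_t}x+Y_t,\qquad Y_t=\int_0^t3^{N_t-N_s}\,dZ'_s.$$
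So the equation descends to $\T$ and preserves Lebesgue measure. For $3^{-n}\le r<3^{1-n}$, the jumps of $Z'$ of size at most $r$ have variance comparable to $n^{-\beta}9^{-n}$. This gives $(\mathrm A_\beta)$. Condition (L) is trivial, and (I) follows from Lemma \ref{irr}. The matrix inverted in \eqref{inv} is $1$ or $3$.

For $j\ge0$ we have $\Ee\exp(2\pi i3^jZ'_t)=e^{-t\psi_j}$, where
$$\psi_j=2\sum_{n>j}n^{-\beta}\big(1-\cos(2\pi3^{j-n})\big)\le C(1+j)^{-\beta}.$$
Put $f_k(x)=\cos(2\pi3^kx)$. Conditioning on the Poisson process,
\begin{equation}\label{form}
\Ee[f_k(X_t^x)\mid N]=f_{k+N_t}(x)\,e^{-\Psi_{k,t}},\qquad\Psi_{k,t}=\int_0^t\psi_{k+N_t-N_s}\,ds.
\end{equation}
Since $\Ee(1+N_s)^{-\beta}\le C(1+s)^{-\beta}$, we have for all $k$
$$\Ee\Psi_{k,t}\le\Theta(t):=C\int_0^t(1+s)^{-\beta}\,ds.$$

\emph{Singularity.} Let $\mathcal N$ be the set of $y$ with $\limsup_n\frac1n\sum_{k<n}f_k(y)>0$. It is Lebesgue null by the ergodic theorem, and it is invariant under translation by triadic rationals. By \eqref{form}, $\Ee[f_k(Y_t)\mid N]\ge e^{-Ct}$ for all $k$. So Fatou's lemma gives $\Pp(Y_t\in\mathcal N\mid N)>0$. Given $N$, the variable $Y_t$ is a convergent series of independent triadic rationals. By Kolmogorov's zero-one law, the probability is therefore one. Thus $\delta_xP_t$ is carried by the null set $\bigcup_{j\ge0}(3^jx+\mathcal N)$.

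\emph{Lower bounds.} By \eqref{form} and Jensen's inequality,
\begin{equation}\label{low1}
P_tf_k(0)\ge e^{-\Theta(t)},\qquad k\ge0.
\end{equation}
Let $r_j=3^{-j}/2$ with $j\ge4$. The event $\{N_{2j}\ge j\}$ has probability at least $1/2$, and on it $f_{N_{2j}}(r_j)=-1$. Jensen's inequality, conditionally on this event, gives
\begin{equation}\label{low2}
P_{2j}f_0(0)-P_{2j}f_0(r_j)\ge2\,\Ee\big[e^{-\Psi_{0,2j}};N_{2j}\ge j\big]\ge e^{-2\Theta(2j)}.
\end{equation}

If $\beta<1$, then $\Theta(t)\le Ct^{1-\beta}$. Since $f_0$ is Lipschitz and has Lebesgue mean zero, \eqref{low1} and \eqref{low2} prove (1).

If $\beta>1$, then $\Theta(\infty)<\infty$, and \eqref{low2} shows that $\{P_tf_0\}$ is not equicontinuous. Let $\mu$ be a limit point of $T^{-1}\int_0^T\delta_0P_t\,dt$ as $T\to\infty$. It is invariant, and $\mu(f_k)\ge e^{-\Theta(\infty)}$ for all $k$ by \eqref{low1}. By the Riemann--Lebesgue lemma, $\mu$ is not absolutely continuous. This proves (2). \qed

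\end{document}
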